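# Stability and comparison for path-dependent PDEs without optimal stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekren, Touzi and Zhang proved that their viscosity solutions of fully nonlinear path-dependent PDEs are stable, satisfy a partial comparison principle, and are consistent with classical solutions. The first two results rest on a difficult theorem about optimal stopping under a nondominated family of measures. We give short, self-contained proofs of all three, with the original definition and hypotheses. We add a small multiple of a power of a Hölder norm to a terminal payoff and take its sublinear conditional expectation. The result is a supermartingale with compact sublevel sets, so the required contact point is an ordinary maximum point. The same lemma gives a short proof of their well-posedness theorem for semilinear equations.

## 1. Introduction

We consider the path-dependent equation

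$$-\partial_tu-G(t,\omega,u,\partial_\omega u,\partial^2_{\omega\omega}u)=0.$$

Ekren, Touzi and Zhang [1] define its viscosity solutions through test functions that are tangent *in mean*. Their main results are stability, partial comparison and consistency (Theorem 5.1, Proposition 5.3 and Theorem 3.16 of [1]). They also prove well-posedness in the semilinear case (Theorem 7.6). The central difficulty is to find points of tangency, because path space is not locally compact.

### Known proofs

**Optimal stopping.** In [1], points of tangency come from the nonlinear Snell envelope theorem of the companion paper [2]. That theorem requires dynamic programming, uniform regularity of the envelope, weak compactness of the family of measures, and a Lusin-type approximation of stopping times. Random horizons need a further argument. The survey of Ren, Touzi and Zhang [4] gives a self-contained treatment of the dominated case and refers to [2] for the fully nonlinear case.

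**Randomized stopping.** Ren and Rosestolato [6] avoid [2] by changing the definition so that the stopping time is randomized. They use weak compactness, measurable selection and Skorokhod representation. For their definition they obtain stability even under half-relaxed limits.

**Smooth variational principles.** For definitions with pointwise tangency, Cosso and Russo [7], Zhou [8], and Tang and Zhou [9] use the Borwein–Preiss principle with specially constructed smooth gauge functions. Stability for pointwise tangency does not directly give the theorem of [1], where the limit must be tested against every function tangent in mean.

**Compact sets of paths.** Lukoyanov [10] and Tang and Zhang [11] build compact sets of Lipschitz or Hölder paths into the definition of solution. Remark 8.2 of [1] explains why Hölder balls could not be used there: they are not stable under concatenation.

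**Semilinear comparison.** Ekren, Keller, Touzi and Zhang [3] use optimal stopping and the Bank–Baum approximation. Section 7 of [1] uses reflected BSDEs and an infinite system of path-frozen PDEs. Ren, Touzi and Zhang [5] use optimal stopping and punctual differentiability, and also allow path-dependent diffusion coefficients.

### What is new

The theorems below are those of [1]. The new ingredient is Lemma 2, whose argument I have not found in the literature. To find a point of tangency for a function $X$, we maximize $X-V$ pointwise, where

$$V(\theta)=\mathcal E_\theta[\zeta+\varepsilon N^4].$$

Here $\mathcal E_\theta$ is the sublinear conditional expectation, $\zeta$ is a terminal payoff, and $N$ is a Hölder norm. The maximum exists by Arzelà–Ascoli. The penalty $V$ need not be smooth, or even continuous: it is a supermartingale, so it drops out when we take expectations.

The proof uses Fatou's lemma, Kolmogorov's moment estimate, and the pasting of finitely many processes. It needs no Snell envelope, weak compactness of measures, measurable selection or smooth variational principle. Stability and partial comparison each follow in a few lines.

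Partial comparison comes with an error bound *in expectation* (Proposition 3). As a result, semilinear comparison needs only the $L^2$-density of step processes, in place of the Bank–Baum approximation or path-frozen PDEs.

Several ideas are borrowed. Coercive penalties are standard in viscosity theory. Lemma 1 is one half of dynamic programming, proved by a covering argument in the spirit of Bouchard and Touzi [12]. Solving a BSDE forward to produce classical solutions comes from [3]. The linear perturbation in time, the consistency argument and the existence argument are essentially those of [1]. No result of [1] or [2] is used. We do not revisit the control examples of [1] or its first-order section, which do not depend on [2].

## 2. Definitions and statements

### Paths

Let $\Omega=\{\omega\in C([0,T],\mathbb R^d):\omega_0=0\}$, with supremum norm $\|\cdot\|$, canonical process $B$, canonical filtration $\mathbb F=(\mathcal F_s)$ and Wiener measure $P_0$. Stopping times are $\mathbb F$-stopping times bounded by $T$. The stopped paths form a separable metric space

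$$\Lambda=\{(t,\omega)\in[0,T]\times\Omega:\ \omega=\omega_{\cdot\wedge t}\},\qquad \mathbf d\big((t,\omega),(t',\omega')\big)=|t-t'|+\|\omega-\omega'\|.$$

We always write $\theta=(t,\omega)$, and we put $o=(0,0)$. A function $X$ on $\Lambda$ is identified with the process $X_s=X(s,B_{\cdot\wedge s})$.

The future of $\theta$ is

$$\Lambda(\theta)=\{(s,\omega')\in\Lambda:\ s\ge t,\ \omega'_{\cdot\wedge t}=\omega\}.$$

This is the shifted space of [1], a copy of $\Lambda$ with horizon $T-t$. The concatenation $\theta\otimes x=\omega+x_{(\cdot-t)^+}$ is continuous from $\Lambda\times\Omega$ to $\Omega$.

A function on $\Lambda$ is *right-continuous* if, for every $\theta$, its restriction to $\Lambda(\theta)$ is continuous at $\theta$. Let $\underline{\mathcal U}$ be the class of right-continuous functions $u$ that are bounded above and satisfy, for some modulus $\rho$,

$$u(\theta)-u(\theta')\le\rho(\mathbf d(\theta,\theta'))\qquad\text{whenever }t\le t'.$$

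Such a $u$ is continuous in $\omega$ at each fixed time. It is also upper semicontinuous. Indeed, if $\theta_n\to\theta$ and $\theta_n'=(t_n\vee t,\omega)$, then $u(\theta_n)\le u(\theta'_n)+\rho(\mathbf d(\theta_n,\theta_n'))\to u(\theta)$.

### Measures

For $L>0$, two families of laws on $\Omega$ are used in [1].

* $\mathcal P_L$ consists of the laws of continuous semimartingales $A+M$, on any filtered probability space. Here $A$ and $\langle M\rangle$ are absolutely continuous, $M$ is a martingale, $|dA/ds|\le L$ and $\operatorname{tr}(d\langle M\rangle/ds)\le 2L$.
* $\mathcal Q_L$ consists of the laws $P^\alpha$ under which $B-\int_0^\cdot\alpha_s\,ds$ is a Brownian motion, where $\alpha$ is $\mathbb F$-progressive and $|\alpha|\le L$. By Girsanov's theorem, $dP^\alpha/dP_0=\exp(\int_0^T\alpha\cdot dB-\frac12\int_0^T|\alpha|^2ds)$.

The letter $\mathcal P$ denotes any one of these families. The Burkholder–Davis–Gundy inequality gives

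$$\sup_{P\in\mathcal P}\mathbb E^P\Big[\sup_{s\le q\le s+h}|B_q-B_s|^4\Big]\le Ch^2.\tag{1}$$

Let $\mathcal P(\theta)$ be the set of laws of $\theta\otimes B$ under the members of $\mathcal P$, and put

$$\mathcal E_\theta[\zeta]=\sup_{P\in\mathcal P(\theta)}\mathbb E^P[\zeta].$$

### Viscosity solutions

A continuous function $\varphi$ on $\Lambda(\theta)$ belongs to $C^{1,2}(\Lambda(\theta))$ if there are continuous functions $\partial_t\varphi$, $\partial_\omega\varphi$, $\partial^2_{\omega\omega}\varphi$ on $\Lambda(\theta)$, with values in $\mathbb R$, $\mathbb R^d$ and the symmetric matrices $\mathbb S^d$, such that

$$d\varphi=\partial_t\varphi\,ds+\partial_\omega\varphi\cdot dB+\tfrac12\partial^2_{\omega\omega}\varphi:d\langle B\rangle\quad\text{on }[t,T]$$

under every $P\in\bigcup_L\mathcal P_L(\theta)$.

An element of $C^{1,2}(\Lambda)$ restricts to an element of $C^{1,2}(\Lambda(\theta))$ with the same derivatives. This is immediate when $\omega$ is Lipschitz. In general, approximate $\omega$ by Lipschitz paths; the integrands then converge uniformly along each path.

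For $t<T$ and $0<r\le T-t$, let

$$H_r=\inf\{s\ge t:|B_s-\omega_t|\ge r\}\wedge(t+r).$$

We say that $X$ has a *maximum in mean* at $\theta$ if, for all sufficiently small $r$,

$$\mathbb E^P[X_\tau]\le X(\theta)\quad\text{for all }P\in\mathcal P(\theta)\text{ and all stopping times }t\le\tau\le H_r.\tag{2}$$

Write

$$\mathcal L_G[u,\varphi]=-\partial_t\varphi-G(\cdot,u,\partial_\omega\varphi,\partial^2_{\omega\omega}\varphi).$$

**Definition.** A function $u\in\underline{\mathcal U}$ is a *$\mathcal P$-subsolution* if $\mathcal L_G[u,\varphi](\theta)\le0$ whenever $t<T$, $\varphi\in C^{1,2}(\Lambda(\theta))$ and $u-\varphi$ has a maximum in mean at $\theta$. A function $u$ is a *$\mathcal P$-supersolution* if $-u$ is a $\mathcal P$-subsolution for the reflected generator $-G(\theta,-y,-z,-\gamma)$. A *viscosity subsolution* (supersolution) is a $\mathcal P_L$-subsolution (supersolution) for some $L$.

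This is Definition 3.7 of [1] when $\mathcal P=\mathcal P_L$, and Definition 7.1 when $\mathcal P=\mathcal Q_L$. There, localization is by exit times from open convex sets, capped at a fixed time. This is equivalent, since $H_r$ is such a time and every such time dominates $H_r$ for small $r$. The normalization $\varphi(\theta)=u(\theta)$ in [1] amounts to adding a constant to $\varphi$.

### The theorems

**Theorem A.** *Let $G$ be right-continuous in $\theta$, nondecreasing in $\gamma$, and Lipschitz in $(y,z,\gamma)$ with constant $L_0>0$.*

1. **Stability.** *Let $L>0$, let $u^n$ be $\mathcal P_L$-subsolutions for generators $G^n$, and let $u\in\underline{\mathcal U}$. Suppose that every $(\theta,y,z,\gamma)$ has a neighbourhood in $\Lambda(\theta)\times\mathbb R\times\mathbb R^d\times\mathbb S^d$ on which $(u^n,G^n)\to(u,G)$ uniformly. Then $u$ is a $\mathcal P_L$-subsolution for $G$. The same holds for supersolutions, with $-u\in\underline{\mathcal U}$.*

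2. **Partial comparison.** *Let $u^1$ be a viscosity subsolution and $u^2$ a viscosity supersolution, with $u^1_T\le u^2_T$. If one of them belongs to $C^{1,2}(\Lambda)$, then $u^1\le u^2$ on $\Lambda$.*

3. **Consistency.** *A bounded, uniformly continuous $u\in C^{1,2}(\Lambda)$ is a viscosity subsolution (supersolution) if and only if $\mathcal L_G[u,u]\le0$ (respectively $\ge0$) for $t<T$.*

**Theorem B (semilinear well-posedness).** *Let $G=\frac12\operatorname{tr}\gamma+F(\theta,y,z)$, where $F$ is continuous and $L_0$-Lipschitz in $(y,z)$. Let $\xi:\Omega\to\mathbb R$ and $F(\cdot,0,0)$ be bounded. Suppose that $\xi$ and all the functions $F(t,\cdot,y,z)$ have a common modulus of continuity $\rho_0$. Then there is a function $U$ on $\Lambda$, with $U_T=\xi$, such that:*

1. *If $u^1$ is a $\mathcal Q_{L_1}$-subsolution, $u^2$ is a $\mathcal Q_{L_2}$-supersolution and $u^1_T\le\xi\le u^2_T$, then $u^1\le U\le u^2$.*

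2. *$U$ is bounded and uniformly continuous, and is both a $\mathcal Q_{L_0}$-subsolution and a $\mathcal Q_{L_0}$-supersolution.*

*In particular, $U$ is the unique solution with terminal value $\xi$ in the sense of Definition 7.1 of [1].*

The hypotheses of the corresponding results of [1] imply those above.

All hypotheses on the data are preserved by reflection, so it suffices to argue for subsolutions. All hypotheses also pass from $\Lambda$ to $\Lambda(\theta)$, so a pointwise conclusion need only be proved at $o$.

## 3. Finding a maximum in mean

**Lemma 1.** *Let $\zeta:\Omega\to(-\infty,\infty]$ be lower semicontinuous and bounded below. Then $V(\theta)=\mathcal E_\theta[\zeta]$ is lower semicontinuous, and*

$$\mathbb E^P[V_\tau]\le V(\theta)\quad\text{for all }P\in\mathcal P(\theta)\text{ and all stopping times }\tau\ge t.$$

*Proof.* For $Q\in\mathcal P$, the function $J_Q(\theta)=\mathbb E^Q[\zeta(\theta\otimes B)]$ is lower semicontinuous by Fatou's lemma. Hence so is $V=\sup_QJ_Q$. For each rational $a$, the open sets $\{J_Q>a\}$ cover $\{V>a\}$, and countably many of them suffice because $\Lambda$ is a separable metric space. So there are $Q_1,Q_2,\ldots\in\mathcal P$ such that

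$$V^n:=\max_{k\le n}J_{Q_k}\uparrow V\quad\text{on }\Lambda.$$

Suppose first that $\tau$ takes finitely many values $t_j$. Fix $n$. Partition $\{\tau=t_j\}$ into sets $\Omega_{jk}\in\mathcal F_{t_j}$ according to the first index $k\le n$ that attains the maximum in $V^n_{t_j}$. On a product space, take independent processes $S$ with law $P$ and $S^{jk}$ with law $Q_k$. Put

$$S'_s=S_{s\wedge\tau(S)}+\sum_{j,k}\mathbf 1_{\Omega_{jk}}(S)\,S^{jk}_{(s-t_j)^+}.$$

Use the product filtration, with the factor $jk$ delayed by $t_j$. The drift and diffusion coefficients of $S'$ are those of $S$ between $t$ and $\tau$, and those of the selected $S^{jk}$ afterwards. For the family $\mathcal Q_L$, this drift is again a progressive functional of the path $S'$. So the law of $S'$ lies in $\mathcal P(\theta)$. By independence,

$$\mathbb E^P[V^n_\tau]=\mathbb E[\zeta(S')]\le V(\theta).$$

Let $n\to\infty$ and use monotone convergence.

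For general $\tau$, take stopping times $\tau_m\downarrow\tau$ with finitely many values. Lower semicontinuity gives $V_\tau\le\liminf_mV_{\tau_m}$, and Fatou's lemma concludes. ∎

**Lemma 2 (contact lemma).** *Let $D\subset\Lambda$ be closed, with $o\in D$. Let $X:D\to\mathbb R$ be upper semicontinuous, with $X(t,\omega)\le K(1+\|\omega\|)$ for some $K>0$. Let $\zeta:\Omega\to\mathbb R$ be lower semicontinuous and bounded below. If $X(o)>\mathcal E_o[\zeta]$, then there is $\theta\in D$ such that:*

**(a)** $X(\theta)>\mathcal E_\theta[\zeta]$;

**(b)** $\mathbb E^P[X_\tau]\le X(\theta)$ *for every $P\in\mathcal P(\theta)$ and every stopping time $\tau\ge t$ with $(\tau,B_{\cdot\wedge\tau})\in D$, $P$-a.s.*

*Proof.* The Hölder norm

$$N(\omega)=\sup_{q<s}\frac{|\omega_s-\omega_q|}{(s-q)^{1/5}}\in[0,\infty]$$

is lower semicontinuous, and $\mathcal E_o[N^4]<\infty$ by Kolmogorov's estimate. Explicitly, let $\Delta_n$ be the largest increment, in norm, over the $2^n$ dyadic intervals of $[0,T]$. Then $N\le C\sum_n2^{n/5}\Delta_n$, while (1) gives $\|\Delta_n\|_{L^4(P)}\le C2^{-n/4}$ uniformly in $P\in\mathcal P$.

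Put

$$V(\theta)=\mathcal E_\theta[\zeta+\varepsilon N^4],$$

with $\varepsilon>0$ so small that $X(o)>V(o)$. By Lemma 1, $X-V$ is upper semicontinuous on $D$, so the set $\{X\ge V\}$ is closed.

Stopping a path does not increase its Hölder norm, so $N(\theta\otimes x)\ge N(\omega)$ for every $x$. On $\{X\ge V\}$ we therefore have

$$\inf\zeta+\varepsilon N(\omega)^4\le V(\theta)\le X(\theta)\le K(1+\|\omega\|).$$

Since $\|\omega\|\le T^{1/5}N(\omega)$, the norm $N$ is bounded on this set. The set is thus compact, by Arzelà–Ascoli.

It follows that $X-V$ attains its maximum $m>0$ over $D$ at some point $\theta$. Then $X(\theta)>V(\theta)\ge\mathcal E_\theta[\zeta]$, which is (a). Since $X\le V+m$ on $D$, Lemma 1 gives

$$\mathbb E^P[X_\tau]\le\mathbb E^P[V_\tau]+m\le V(\theta)+m=X(\theta),$$

which is (b). ∎

In the applications, (a) shows that $\theta$ is not on the boundary of $D$, and (b) then gives a maximum in mean.

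## 4. Proof of Theorem A

### Stability

Let $\varphi\in C^{1,2}(\Lambda)$ be such that $u-\varphi$ has a maximum in mean at $o$, normalized by $(u-\varphi)(o)=0$. Suppose, for a contradiction, that $\mathcal L_G[u,\varphi](o)>c$ for some $c\in(0,1]$.

The function $u$ is continuous at $o$, and $G$ is jointly continuous at each point $(o,y,z,\gamma)$. By the convergence hypothesis, we can therefore choose $r\le1\wedge T$ so that (2) holds for $u-\varphi$ and, on $D_r=\{t\le r,\ \|\omega\|\le r\}$,

$$|u-\varphi|\le1,\qquad \eta_n:=\sup_{D_r}|u^n-u|\to0,\qquad \mathcal L_{G^n}[u^n,\varphi]>c\ \text{ for all large }n.\tag{3}$$

For $0<h\le r$, consider the closed set $R=\{\|B_{\cdot\wedge h}\|\le r/2\}\subset\Omega$ and define

$$\zeta=(u-\varphi)_h-ch\ \text{ on }R,\qquad\zeta=1\ \text{ off }R.$$

On $R$ this function is continuous and lies in $[-2,1]$. So $\zeta$ is bounded and lower semicontinuous. Since $H_r\ge h$ on $R$,

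$$\zeta\le(u-\varphi)_{h\wedge H_r}-ch+3\cdot\mathbf 1_{R^c}.$$

By (2), (1) and Markov's inequality,

$$\mathcal E_o[\zeta]\le-ch+Cr^{-4}h^2.$$

Fix $h$ so small that the right side is negative. Then fix $n$ so large that the last inequality in (3) holds and $-2\eta_n>\mathcal E_o[\zeta]$.

On $D=D_r\cap\{t\le h\}$, consider the upper semicontinuous function

$$X_s=(u^n-\varphi)_s-cs-\eta_n.$$

It satisfies $X_s\le(u-\varphi)_s-cs\le1$ and $X(o)\ge-2\eta_n>\mathcal E_o[\zeta]$. Let $\theta$ be given by Lemma 2.

* If $\|\omega\|>r/2$, then $\mathcal E_\theta[\zeta]=1\ge X(\theta)$.
* If $\|\omega\|\le r/2$ and $t=h$, then $\mathcal E_\theta[\zeta]=(u-\varphi)(\theta)-ch\ge X(\theta)$.

Both cases contradict (a), so $t<h$ and $\|\omega\|\le r/2$. Thus $D$ contains a neighbourhood of $\theta$. By (b), $u^n-(\varphi+cs)$ has a maximum in mean at $\theta$. Since $u^n$ is a subsolution, $\mathcal L_{G^n}[u^n,\varphi](\theta)\le c$. This contradicts (3). ∎

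### Partial comparison

We prove a quantitative form, which will also give Theorem B. Call $v:\Lambda\to\mathbb R$ a *piecewise classical supersolution* if:

* $v$ is continuous and $v(t,\omega)\ge-K(1+\|\omega\|)$ for some $K$;
* for each $\theta$ with $t<T$, $v$ agrees on a neighbourhood of $\theta$ in $\Lambda(\theta)$ with some $\varphi\in C^{1,2}(\Lambda(\theta))$ satisfying $\mathcal L_G[v,\varphi](\theta)\ge0$.

**Proposition 3.** *Let $G$ be $L_0$-Lipschitz in $y$, and put $\lambda=2L_0+1$. If $u$ is a $\mathcal P$-subsolution and $v$ is a piecewise classical supersolution, then*

$$u(o)-v(o)\le e^{\lambda T}\,\mathcal E_o\big[(u_T-v_T)^+\big].$$

*Proof.* Suppose not. Apply Lemma 2 with $D=\Lambda$, $X_s=e^{\lambda s}(u-v)_s$ and the continuous function $\zeta=e^{\lambda T}(u_T-v_T)^+$. Since $\zeta\ge X_T$ and $\zeta\ge0$, part (a) gives

$$t<T\qquad\text{and}\qquad m:=(u-v)(\theta)>0.$$

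Take $\varphi$ as in the definition above. By right-continuity, for small $r$ we have $v=\varphi$ and $u-v\ge m/2$ on $[t,H_r]$ along all paths extending $\theta$. On that interval,

$$(u-\varphi)_s+\tfrac12\lambda m(s-t)\le e^{\lambda(s-t)}(u-v)_s=e^{-\lambda t}X_s,$$

with equality at $s=t$. By (b), the left side has a maximum in mean at $\theta$. Testing $u$ with $\varphi-\frac12\lambda m(s-t)$ gives

$$0\ge\tfrac12\lambda m+\mathcal L_G[u,\varphi](\theta)\ge\tfrac12\lambda m-L_0m+\mathcal L_G[v,\varphi](\theta)\ge\tfrac12m,$$

a contradiction. ∎

To deduce Theorem A(2), assume by reflection that $u^2\in C^{1,2}(\Lambda)$. Testing $u^2$ with itself gives $\mathcal L_G[u^2,u^2]\ge0$ for $t<T$, and $u^2$ is bounded below. So $u^2$ is a piecewise classical supersolution, and Proposition 3 gives $u^1(o)\le u^2(o)$. ∎

### Consistency

If $u$ is a viscosity subsolution, testing it with itself gives $\mathcal L_G[u,u]\le0$.

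Conversely, suppose that $\mathcal L_G[u,u]\le0$. Take $\mathcal P=\mathcal P_L$ with $L=L_0(1+|I_d|)$. Let $u-\varphi$ have a maximum in mean at $o$, and let $(a,p,\Gamma)$ be its three derivatives there.

Apply (2) at $\tau=H_r$, under the law with constant drift $\alpha$ and constant volatility $\beta\in\mathbb S^d$. By Itô's formula and the continuity of the derivatives, taking $r$ small yields

$$a+\alpha\cdot p+\tfrac12\beta^2:\Gamma\le0\qquad\text{whenever }|\alpha|\le L,\ \operatorname{tr}\beta^2\le2L.$$

Optimizing gives $a+L|p|+L\mu\le0$, where $\mu$ is the positive part of the largest eigenvalue of $\Gamma$. Since $\Gamma\le\mu I_d$, ellipticity and the Lipschitz bound give

$$\mathcal L_G[u,\varphi](o)\le\mathcal L_G[u,u](o)+a+L|p|+L\mu\le0.$$

This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

We use the basic theorem on Lipschitz BSDEs [13, 14]. In a Brownian filtration, let $f$ be progressive and $L_0$-Lipschitz in $(y,z)$, and let $\xi$ and $f(0,0)$ be square integrable. Then

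$$Y_s=\xi+\int_s^Tf_q(Y_q,Z_q)\,dq-\int_s^TZ_q\cdot dB_q$$

has a unique square-integrable adapted solution, with $Y$ continuous. For two such sets of data, with $C=C(L_0,T)$ and $\mathbb E_s$ the conditional expectation,

$$|Y_s-Y'_s|^2+\mathbb E_s\!\int_s^T\!|Z_q-Z_q'|^2dq\le C\,\mathbb E_s\Big[|\xi-\xi'|^2+\int_s^T\!|(f_q-f'_q)(Y_q,Z_q)|^2dq\Big].\tag{4}$$

Let $P_\theta$ be the law of $\theta\otimes B$ under $P_0$. Let $(Y^\theta,Z^\theta)$ solve the BSDE with data $(\xi,F)$ on $[t,T]$ under $P_\theta$. Define $U(\theta)=Y^\theta_t$, which is deterministic. Clearly $U_T=\xi$. Reflecting the data replaces $U$ by $-U$, so again it suffices to treat the subsolution side.

### Comparison

Write $(Y,Z)=(Y^o,Z^o)$. Choose step processes $Z^n\to Z$ in $L^2(ds\otimes P_0)$ of the form

$$Z^n=\sum_iz_i\mathbf 1_{[t_i,t_{i+1})}.$$

Here $(t_i)$ is a finite partition of $[0,T]$, and each $z_i$ is a bounded continuous function of $B_{\cdot\wedge t_i}$; both depend on $n$. This is possible because simple processes are dense, and bounded continuous functions of $B_{\cdot\wedge t_i}$ are dense in $L^2(\mathcal F_{t_i},P_0)$.

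For every path, solve the ordinary integral equation

$$v^n_s=U(o)-\int_0^sF_q(v^n_q,Z^n_q)\,dq+\sum_iz_i\cdot(B_{s\wedge t_{i+1}}-B_{s\wedge t_i}).\tag{5}$$

By Gronwall's lemma, $v^n$ is continuous on $\Lambda$ and $|v^n|\le K_n(1+\|\omega\|)$.

Fix $\theta$ with $t\in[t_i,t_{i+1})$, and put $z=z_i(\omega)$. On $\Lambda(\theta)$, up to time $t_{i+1}$, the function $v^n$ agrees with the solution of

$$\varphi_s=v^n(\theta)-\int_t^sF_q(\varphi_q,z)\,dq+z\cdot(B_s-\omega_t),\qquad t\le s\le T.$$

This $\varphi$ belongs to $C^{1,2}(\Lambda(\theta))$, with derivatives $-F(\cdot,\varphi,z)$, $z$ and $0$. Hence $\mathcal L_G[v^n,\varphi](\theta)=0$, and $v^n$ is a piecewise classical supersolution.

Under $P_0$, the sum in (5) is $\int_0^sZ^n\cdot dB$, and $Y$ solves the same forward equation with $Z$ in place of $Z^n$. Itô's isometry and Gronwall's lemma give

$$\mathbb E^{P_0}|v^n_T-\xi|^2\le C\,\mathbb E^{P_0}\int_0^T|Z^n_q-Z_q|^2dq\to0.$$

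Every member of $\mathcal Q_{L_1}$ has a density of $L^2(P_0)$-norm at most $e^{L_1^2T/2}$. Since $u^1_T\le\xi$, Proposition 3 and the Cauchy–Schwarz inequality yield

$$u^1(o)-U(o)\le e^{\lambda T}\mathcal E_o\big[|\xi-v^n_T|\big]\le e^{\lambda T+L_1^2T/2}\,\|\xi-v^n_T\|_{L^2(P_0)}\to0.$$

This proves part 1.

### Existence

Comparing with zero data in (4) gives $|Y^\theta|\le C$ and $\mathbb E^{P_\theta}\int_t^T|Z^\theta|^2dq\le C$, uniformly in $\theta$. So $U$ is bounded, and the BSDE gives

$$\big|U(\theta)-\mathbb E^{P_\theta}[Y^\theta_s]\big|\le C\sqrt{s-t}\qquad(s\ge t).\tag{6}$$

Let $\theta'=(s,\omega')$ be any point of $\Lambda$ with $s\ge t$. Under $P_\theta$, the path $B'=\omega'+B_{\cdot\vee s}-B_s$ has law $P_{\theta'}$. It has the same increments as $B$ after time $s$, and $\|B'-B\|=\|\omega'-B_{\cdot\wedge s}\|$. Applying (4) on $[s,T]$ to $(Y^\theta,Z^\theta)$ and $(Y^{\theta'},Z^{\theta'})(B')$, and using boundedness, we get

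$$|Y^\theta_s-U(\theta')|\le C\big(1\wedge\rho_0(\|B_{\cdot\wedge s}-\omega'\|)\big),\qquad P_\theta\text{-a.s.}\tag{7}$$

Together, (6) and (7) give

$$|U(\theta)-U(\theta')|\le C\sqrt{s-t}+C\,\mathbb E^{P_0}\Big[1\wedge\rho_0\big(\|\omega-\omega'\|+\|B_{\cdot\wedge(s-t)}\|\big)\Big].$$

So $U$ is uniformly continuous, and in particular $\pm U\in\underline{\mathcal U}$. Letting $\omega'$ in (7) range over a countable dense set of paths stopped at $s$ shows that $Y^\theta_s=U_s$, $P_\theta$-a.s. By continuity, this holds for all $s\ge t$ simultaneously.

It remains to check the subsolution inequality at $o$, with $\mathcal P=\mathcal Q_{L_0}$. Suppose that $U-\varphi$ has a maximum in mean at $o$ and that $\mathcal L_G[U,\varphi](o)>c>0$. For small $r$, this inequality persists on $[0,H_r]$, and $U-\varphi$ is bounded there.

By the Lipschitz condition, there is a progressive $\alpha$ with $|\alpha|\le L_0$ such that

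$$F(\cdot,U,Z)-F(\cdot,U,\partial_\omega\varphi)=\alpha\cdot(Z-\partial_\omega\varphi).$$

Since $U=Y$ under $P_0$, the BSDE and Itô's formula give

$$d(U-\varphi)=\mathcal L_G[U,\varphi]\,ds+(Z-\partial_\omega\varphi)\cdot(dB-\alpha\,ds).$$

Under $P^\alpha\in\mathcal Q_{L_0}$, the process $(U-\varphi)_s-cs$ stopped at $H_r$ is therefore a bounded local submartingale, hence a submartingale. Consequently

$$\mathbb E^{P^\alpha}\big[(U-\varphi)_{H_r}\big]\ge(U-\varphi)(o)+c\,\mathbb E^{P^\alpha}[H_r]>(U-\varphi)(o).$$

This contradicts (2) and proves part 2. ∎

## References

1. I. Ekren, N. Touzi, J. Zhang, *Viscosity solutions of fully nonlinear parabolic path dependent PDEs: Part I*, Ann. Probab. 44 (2016); arXiv:1210.0006.
2. I. Ekren, N. Touzi, J. Zhang, *Optimal stopping under nonlinear expectation*, Stochastic Process. Appl. 124 (2014); arXiv:1209.6601.
3. I. Ekren, C. Keller, N. Touzi, J. Zhang, *On viscosity solutions of path dependent PDEs*, Ann. Probab. 42 (2014), 204–236.
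4. Z. Ren, N. Touzi, J. Zhang, *An overview of viscosity solutions of path-dependent PDEs*, arXiv:1408.5267.
5. Z. Ren, N. Touzi, J. Zhang, *Comparison of viscosity solutions of semi-linear path-dependent PDEs*, arXiv:1410.7281.
6. Z. Ren, M. Rosestolato, *Viscosity solutions of path-dependent PDEs with randomized time*, arXiv:1806.07654.
7. A. Cosso, F. Russo, *Crandall–Lions viscosity solutions for path-dependent PDEs: the case of heat equation*, arXiv:1911.13095.
8. J. Zhou, *Viscosity solutions to second order path-dependent Hamilton–Jacobi–Bellman equations and applications*, arXiv:2005.05309.
9. S. Tang, J. Zhou, *Viscosity solutions of second order path-dependent partial differential equations and applications*, arXiv:2405.06309.
10. N. Yu. Lukoyanov, *On viscosity solution of functional Hamilton–Jacobi type equations for hereditary systems*, Proc. Steklov Inst. Math. 259, Suppl. 2 (2007).
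11. S. Tang, F. Zhang, *Path-dependent optimal stochastic control and viscosity solution of associated Bellman equations*, arXiv:1210.2078.
12. B. Bouchard, N. Touzi, *Weak dynamic programming principle for viscosity solutions*, SIAM J. Control Optim. 49 (2011), 948–962.
13. E. Pardoux, S. Peng, *Adapted solution of a backward stochastic differential equation*, Systems Control Lett. 14 (1990), 55–61.
14. N. El Karoui, S. Peng, M. C. Quenez, *Backward stochastic differential equations in finance*, Math. Finance 7 (1997), 1–71.
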